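\documentclass[11pt,reqno]{amsart}

\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Int}{int}

\title[Generic asymmetry of MHD equilibria]{A short proof of the generic asymmetry of MHD equilibria among adapted metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal magnetohydrodynamic (MHD) equilibrium on a Riemannian 3-manifold remains an equilibrium for a large family of ``adapted'' metrics. Cardona, Duignan and Perrella proved that, on a compact connected manifold, an equilibrium whose pressure is non-constant, but constant on the boundary, has no Killing symmetry for a $C^0$-open and $C^\infty$-dense set of these metrics. We give a short, self-contained proof, based on the length of the pressure gradient along one level surface. Applied to the mean curvature, the same argument gives their second theorem, on Killing fields tangent to the boundary, with $C^1$-openness in place of $C^2$-openness.
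\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian 3-manifold, with or without boundary. An \emph{MHD equilibrium} consists of a smooth vector field $X$, the magnetic field, and a smooth function $p$, the pressure, such that
\begin{equation}\label{eq:MHD}
\curl X\times X=\nabla p,\qquad \Div X=0.
\end{equation}
These are also the equations of a steady ideal fluid with velocity $X$ and hydrodynamic pressure $-p-\|X\|^2/2$. In terms of the 1-form $\alpha=i_Xg$ and the Riemannian volume form $\mu=\mu_g$, they read
\begin{equation}\label{eq:forms}
i_Xd\alpha=dp,\qquad L_X\mu=0.
\end{equation}

Arnold \cite{A} observed that the closed regular level surfaces of $p$ are tori. Grad \cite{G} conjectured, roughly, that equilibria in $\RR^3$ with nested pressure tori must have a Euclidean symmetry. Lortz \cite{Lo}, and later Drivas, Elgindi and Ginsberg \cite{DEG}, constructed equilibria which have a reflection symmetry but no continuous one. Counterexamples to the conjecture have recently been given by G\'omez-Serrano, Liehr and Taylor \cite{GLT} and by Landreman \cite{La}.

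One can also keep the equilibrium fixed and vary the metric. Equation \eqref{eq:forms} involves $g$ only through $\alpha$ and $\mu$. Hence an equilibrium $(X,p)$ for a metric $g_0$ is an equilibrium for every smooth metric in the set
\begin{equation*}
\cM=\{g : i_Xg=\alpha,\ \mu_g=\mu\},\qquad\text{where }\alpha=i_Xg_0,\quad \mu=\mu_{g_0}.
\end{equation*}
Such metrics are called \emph{adapted}. The idea comes from contact geometry \cite{CH}, and its use for steady flows is developed in \cite{EG,PRT}. We give $\cM$ the $C^k$ topologies that it inherits from the space of all metrics.

A vector field $K$ is a \emph{Killing field} of $g$ if $L_Kg=0$. The purpose of this paper is to give a simpler proof of the following theorem of Cardona, Duignan and Perrella.

\begin{theorem}[{\cite[Thm.~1.1]{CDP}}]\label{thm:one}
Let $(X,p)$ be an MHD equilibrium on a compact connected manifold $(M,g_0)$. Suppose that $p$ is constant on $\partial M$ but not on $M$. Then $\cM$ contains a $C^0$-open and $C^\infty$-dense set $\cU$ with the following property: if $K$ is a Killing field of a metric in $\cU$, and $L_KX=0$ or $K(p)=0$, then $K=0$.
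\end{theorem}

The proof rests on one observation. A Killing field that preserves $p$ also preserves $\|\nabla p\|$, and an adapted deformation can multiply $\|\nabla p\|$ on a pressure torus by any positive function. We can therefore place all the maxima of this function in a disk. That traps an orbit of $K$ in a compact part of the disk, which on a torus is possible only if $K=0$.

Using the mean curvature instead of $\|\nabla p\|$, we also obtain the second main result of \cite{CDP} in a stronger form.

\begin{theorem}\label{thm:two}
Let $(X,p)$ be an MHD equilibrium on a compact connected manifold $(M,g_0)$ with $\partial M\neq\emptyset$. Suppose that $p$ is constant and regular on each component of $\partial M$. Then $\cM$ contains a $C^1$-open and $C^\infty$-dense set of metrics whose only Killing field tangent to $\partial M$ is zero.
\end{theorem}

In \cite[Thm.~1.2]{CDP} the set is $C^2$-open, and connectedness is assumed in the proof rather than in the statement.

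We take from \cite{CDP} the plan of confining the maxima of an invariant function to a disk, as well as the deformation of the metric. What changes is the choice of the two invariant functions and the way the Killing field is excluded. As a result we need none of the weighted harmonic forms, Hodge theory, commuting companion field, intrinsic curvature computation or geodesic collars used there. Our tools are Sard's theorem, the Poincar\'e lemma, the Poincar\'e--Hopf theorem, and the fact that a Killing field is determined by its 1-jet at a point.

Section \ref{sec:killing} establishes the obstruction to Killing fields. Section \ref{sec:deform} describes the deformation and proves both theorems. Section \ref{sec:discussion} compares the argument with the original one.

\section{Killing fields along a pressure surface}\label{sec:killing}

From now on, $M$ is compact and connected, and $(X,p)$ is an MHD equilibrium on $(M,g_0)$. Put $\Omega=\{x\in M: dp|_x\neq0\}$. The identity $dp=i_Xd\alpha$ shows that
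\begin{equation}\label{eq:tangent}
dp(X)=0\ \text{ on }M,\qquad X\text{ has no zeros in }\Omega.
\end{equation}

\begin{definition}
A \emph{pressure surface} is a closed connected embedded surface $S\subset\Omega$ on which $p$ is constant, and which either lies in $\Int M$ or is a component of $\partial M$.
\end{definition}

By \eqref{eq:tangent}, $X$ restricts to a nowhere-vanishing tangent field on any pressure surface. Our first lemma, a variant of \cite[Lem.~3.2]{CDP}, reduces one kind of symmetry in Theorem \ref{thm:one} to the other.

\begin{lemma}\label{lem:pressure}
Suppose that there is a pressure surface $S$. If $K$ is a Killing field of $g\in\cM$ and $L_KX=0$, then $K(p)=0$.
\end{lemma}

\begin{proof}
Since $K$ preserves $X$ and $g$, it preserves $\alpha=i_Xg$ and $dp=i_Xd\alpha$. Thus $d(K(p))=0$, and $K(p)$ is constant. Cartan's formula gives $i_Kd\alpha=-d(\alpha(K))$, so
\begin{equation*}
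K(p)=d\alpha(X,K)=X(\alpha(K)).
\end{equation*}
As $X$ is tangent to $S$, the right-hand side vanishes at a maximum of $\alpha(K)|_S$.
\end{proof}

The next condition is the one used in the proof of \cite[Lem.~5.3]{CDP}. By a \emph{disk} in $S$ we mean an open subset diffeomorphic to $\RR^2$.

\begin{definition}
A function $f\in C^\infty(S)$ is \emph{peaked} if there is a disk $D\subset S$ such that
\begin{equation}\label{eq:peak}
\max_{S\setminus D}f<\max_S f.
\end{equation}
\end{definition}

We use two standard facts. The first is the Poincar\'e--Hopf theorem \cite[Ch.~3]{GP}: if a vector field on a closed surface $S$ has isolated zeros, their indices add up to $\chi(S)$. The second is that a Killing field on a connected manifold vanishes identically if $K$ and $\nabla K$ vanish at one point \cite[Sec.~8.1]{P}. This point may lie on the boundary, because the identity $\nabla_v(\nabla K)=R(v,K)$ makes $(K,\nabla K)$ a solution of a homogeneous linear ODE along every smooth path in $M$.

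\begin{lemma}\label{lem:obstruction}
Let $K$ be a Killing field of $(M,g)$ tangent to a pressure surface $S$. If $K(f)=0$ for some peaked function $f\in C^\infty(S)$, then $K=0$ on $M$.
\end{lemma}

\begin{proof}
Suppose that $K$ is not identically zero. We first show that it has no zeros on $S$. At a zero $x\in S$, the linearisation $A=\nabla K|_x$ is skew-symmetric, and it is non-zero by the second fact above. It preserves $T_xS$ because $K$ is tangent to $S$. Being skew, it then preserves the normal line and vanishes on it. So $A|_{T_xS}$ is a non-zero skew map of a plane, and has positive determinant. Every zero of $K|_S$ is therefore isolated and of index $+1$. But $\chi(S)=0$, since $X|_S$ has no zeros. By the Poincar\'e--Hopf theorem, $K|_S$ has no zeros either.

We can now define a 1-form on $S$ by
\begin{equation*}
\theta=\frac{g(K,\cdot)}{g(K,K)}.
\end{equation*}
It satisfies $\theta(K)=1$, and $L_K\theta=0$ because $K$ is Killing. Cartan's formula gives $i_Kd\theta=0$. Since $S$ is a surface and $K$ has no zeros on it, $d\theta=0$.

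Let $D$ be a disk as in \eqref{eq:peak}. By the Poincar\'e lemma, $\theta=dh$ on $D$, so $K(h)=1$. The set where $f$ attains its maximum is a non-empty compact subset of $D$, invariant under the flow of $K|_S$. Along an orbit in this set, $h$ is bounded and yet increases at unit rate for all time. This is a contradiction.
\end{proof}

Both devices in this proof are classical. See \cite{K} for the relation between zeros of Killing fields and the Euler characteristic, and \cite{B} for the form $\theta$.

\section{Deformation of adapted metrics}\label{sec:deform}

We first recall the deformation of \cite[Sec.~5.1]{CDP} and express its effect in terms of the unit normal to the pressure levels. We then prove a proposition that contains both theorems.

\subsection{Rescaling the unit normal}

For $g\in\cM$, let $\nu_g=\nabla p/\|\nabla p\|$ on $\Omega$, with gradient and norm taken in the metric $g$.

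\begin{lemma}\label{lem:deform}
Let $g\in\cM$. To each $u\in C^\infty(M)$ with support in $\Omega$ one can associate a metric $g_u\in\cM$ such that
\begin{equation}\label{eq:normal}
\nu_{g_u}=e^u\nu_g,
\end{equation}
and such that $g_{tu}\to g$ in $C^\infty$ as $t\to0$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_g$. By \eqref{eq:tangent}, the fields $T=X/\|X\|$, $Z=\nu\times T$ and $\nu$ form a $g$-orthonormal frame on $\Omega$. With $\flat$ denoting the $g$-dual 1-form, set
\begin{equation*}
g_u=g+(e^{2u}-1)\,Z^\flat\otimes Z^\flat+(e^{-2u}-1)\,\nu^\flat\otimes\nu^\flat,
\end{equation*}
where the added terms are extended by zero outside $\Omega$. This is a smooth metric for which $(T,e^{-u}Z,e^u\nu)$ is orthonormal. The change of frame has determinant one, so $\mu_{g_u}=\mu$. The added terms annihilate $X$, so $i_Xg_u=\alpha$. Since $T$ and $Z$ span $\ker dp$, the new unit normal is $e^u\nu$. The convergence is clear from the formula.
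\end{proof}

\begin{proposition}\label{prop:main}
Let $S$ be a pressure surface.
\begin{enumerate}
\item[(i)] For a $C^0$-open and $C^\infty$-dense set of metrics in $\cM$, every Killing field $K$ with $L_KX=0$ or $K(p)=0$ is zero.
\item[(ii)] If $S$ is a component of $\partial M$, then for a $C^1$-open and $C^\infty$-dense set of metrics in $\cM$, every Killing field tangent to $\partial M$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Part (i).} For $g\in\cM$, consider the positive function
\begin{equation*}
N(g)=\nu_g(p)|_S=\|dp\|_g\big|_S,
\end{equation*}
and let $\cU$ be the set of $g\in\cM$ for which $N(g)$ is peaked.

Let $K$ be a Killing field of $g\in\cU$ with $L_KX=0$ or $K(p)=0$. By Lemma \ref{lem:pressure}, $K(p)=0$ in both cases. So $K$ is tangent to $S$, and it preserves $N(g)$ because it preserves $g$ and $dp$. Lemma \ref{lem:obstruction} gives $K=0$.

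The set $\cU$ is $C^0$-open, because $N$ is continuous from $C^0$ to $C^0$ and the strict inequality \eqref{eq:peak} survives uniformly small changes of $f$.

To prove density, take any $g\in\cM$. Choose a maximum point $x$ of $N(g)$ and a disk $D\subset S$ containing $x$. Choose a bump function $b\in C^\infty(M)$ with
\begin{equation}\label{eq:bump}
\operatorname{supp}b\subset\Omega,\qquad b(x)=1,\qquad b=0\ \text{ on }S\setminus D.
\end{equation}
By \eqref{eq:normal},
\begin{equation*}
N(g_{tb})=e^{tb}N(g).
\end{equation*}
For $t>0$, this function agrees with $N(g)$ outside $D$ and exceeds $\max_S N(g)$ at $x$, so it is peaked. Hence $g_{tb}\in\cU$, and $g_{tb}\to g$ in $C^\infty$ as $t\to0^+$.

\medskip
\textbf{Part (ii).} This time let $\cU$ be the set of $g\in\cM$ for which
\begin{equation*}
H(g)=(\Div\nu_g)|_S
\end{equation*}
is peaked. As $\nu_g$ has unit length, $H(g)$ is the trace of $\nabla\nu_g$ on $TS$, that is, the mean curvature of $S$ in $(M,g)$.

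A Killing field tangent to $\partial M$ generates a flow of isometries of $M$. These preserve $S$ and its inward normal, and hence $H(g)$. If $g\in\cU$, the field is zero by Lemma \ref{lem:obstruction}. The set $\cU$ is $C^1$-open, because $H$ is continuous from $C^1$ to $C^0$.

To prove density, take any $g\in\cM$, a maximum point $x$ of $H(g)$, a disk $D$ containing $x$, and $b$ as in \eqref{eq:bump}. Let $c$ be the value of $p$ on $S$ and put $u=(p-c)b$. On $S$ we have $u=0$ and $\nu_g(u)=bN(g)$. The divergence depends only on $\mu$, so it is the same operator for all adapted metrics, and \eqref{eq:normal} gives
\begin{equation*}
H(g_{tu})=\Div(e^{tu}\nu_g)|_S=H(g)+t\,b\,N(g).
\end{equation*}
For $t>0$, this function agrees with $H(g)$ outside $D$ and exceeds $\max_S H(g)$ at $x$. Hence $g_{tu}\in\cU$, and $g_{tu}\to g$ in $C^\infty$ as $t\to0^+$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:one} and \ref{thm:two}}

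It remains to choose the surface.

\begin{proof}[Proof of Theorem \ref{thm:one}]
The image $p(M)$ is an interval of positive length. By Sard's theorem it contains a regular value $c\notin p(\partial M)$. Any component of $p^{-1}(c)$ is a pressure surface, and Proposition \ref{prop:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Any component of $\partial M$ is a pressure surface, and Proposition \ref{prop:main}(ii) applies.
\end{proof}

The proof of Theorem \ref{thm:one} is unchanged if $p$ takes different constant values on different components of $\partial M$, as it may on a toroidal shell.

\section{Discussion}\label{sec:discussion}

The proof of Theorem \ref{thm:one} in \cite{CDP} works with the companion field $Y=X\times\nabla p/\|X\|^2$ and the function
\begin{equation*}
g(Y,Y)=\frac{\|\nabla p\|^2}{\|X\|^2}.
\end{equation*}
To see that this function is invariant when only $K(p)=0$ is known, the authors first prove that $L_KX=0$ on the regular levels \cite[Prop.~3.3]{CDP}. That step uses a theory of weighted harmonic 1-forms, in which the invariance of $\|\nabla p\|$ already appears as the invariance of the weight. The denominator $\|X\|^2=\alpha(X)$, however, is the same for all adapted metrics and contributes nothing to the perturbation. Once it is dropped, one never needs to know that $K$ preserves $X$ or $Y$.

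There are two further savings. First, Lemma \ref{lem:obstruction} replaces three separate arguments in \cite{CDP}. These produce a zero of $K$ inside a regular level curve of $f$ (Lemma 5.3 there), deduce $K|_S=0$ by Hodge theory (Lemma 3.10), and deduce $K=0$ using normal geodesics (Appendix B). Second, the mean curvature is a divergence with respect to the fixed volume form, so its variation takes one line. It also involves one derivative fewer than the intrinsic curvature used in \cite{CDP}, which accounts for the $C^1$-openness in Theorem \ref{thm:two}.

Proposition 5.1 of \cite{CDP} also covers level surfaces with boundary and first integrals other than the pressure, with applications to Beltrami fields. The two main theorems do not need those variants, and we have not treated them here.

\end{document}
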